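\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\etal}{\textit{et al.}}

\begin{document}

\title{Triplet scattering length of ultracold $^6$Li+$^{23}$Na from its weakly bound vibrational levels}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the triplet scattering length of $^6$Li+$^{23}$Na to be $a_t=-82.7(5)a_0$, ten times more precise than the value $-76(5)a_0$ from Feshbach spectroscopy. The input consists of published binding energies and long-range coefficients, and no model of the inner potential is needed. We derive a closed-form relation between levels and scattering length that includes higher dispersion terms, quantum corrections and retardation. The earlier uncertainty came from the van der Waals coefficient $C_6$, which was fitted 2.2\% below atomic theory. The measured levels give $C_6=1463(9)$\,a.u., which agrees with theory and lies three standard deviations above the fitted value. We add estimates for the singlet scattering length and for $^7$Li+$^{23}$Na.
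\end{abstract}

\maketitle

\section{Introduction}

Interspecies scattering lengths govern the thermalization, stability and many-body physics of ultracold mixtures \cite{chin}. The Bose-Fermi mixture $^6$Li+Na has been used to study impurities in a condensate \cite{scelle,rentrop} and to produce triplet ground-state molecules \cite{rvachov17}. Its Feshbach resonances are too narrow for convenient tuning, so most experiments work at the background scattering length.

Schuster \etal~\cite{schuster} observed and assigned 26 resonances. With the potentials of Steinke \etal~\cite{steinke} they obtained the singlet and triplet scattering lengths $a_s=-73(8)a_0$ and $a_t=-76(5)a_0$. Their fit used a $C_6$ that is 2.2\% below the atomic-structure value \cite{derevianko01}, and they attributed the large errors to $C_6$.

Rvachov \etal~\cite{rvachov18} later measured all eleven triplet vibrational levels. Their potential fit lowered $C_6$ by 2.6\%, but left an rms residual of 700\,MHz, far above the measurement errors of 10--60\,MHz. The \textit{ab initio} curve of Gronowski \etal~\cite{gronowski} gives $a_t=-84^{+25}_{-41}a_0$; their comparison with the measured levels also quotes $-80a_0$. To our knowledge the error bar of Ref.\,\cite{schuster} has not been improved.

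Here we obtain $a_t$ directly from the levels. The method follows the near-dissociation theory of LeRoy and Bernstein \cite{leroy} and the threshold formula of Gribakin and Flambaum \cite{gribakin}. Replacing the inner potential by a slowly varying phase is the idea behind the accumulated-phase method \cite{verhaar} and quantum-defect theory \cite{gao}. Comparat \cite{comparat} added the next multipole and a short-range term to the semiclassical level formula. Raab and Friedrich \cite{raab} gave the quantum corrections for a pure $R^{-6}$ tail, and Kaiser \etal~\cite{kaiser} studied the influence of higher dispersion terms in Sr$_2$.

For LiNa, a phase error of 1\,mrad changes $a_t$ by $0.44a_0$, so these effects and their cross terms must be combined consistently. We do this in closed form, both for the levels and at threshold. All numbers below follow by arithmetic from the formulas given. The expansions are asymptotic, and the uncertainties are error estimates rather than mathematical bounds.

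Sec.\,\ref{input} collects the input. In Sec.\,\ref{model} we derive the phase of the bound states (Sec.\,\ref{bound}) and of the threshold solution (Sec.\,\ref{thr}), followed by two small corrections (Sec.\,\ref{small}). We then test $C_6$ (Sec.\,\ref{test}), determine $a_t$ (Sec.\,\ref{result}) and estimate $a_s$ (Sec.\,\ref{singlet}). Sec.\,\ref{li7} treats $^7$Li+Na, and Sec.\,\ref{concl} concludes.

\section{Experimental and atomic input}\label{input}

\subsection{Binding energies}

Table~\ref{levels} lists the six highest rotationless levels of the $a^3\Sigma^+$ state. For the last level, $v=10$, we use the Feshbach result \cite{schuster}, which was confirmed by two-photon spectroscopy at 9.35(1)\,GHz. The other levels are from Ref.\,\cite{rvachov18}. They were measured with atoms and molecules in the spin-stretched state, so a single-channel description applies.

\begin{table*}
\caption{Measured binding energies \cite{schuster,rvachov18} and the phases (in rad) that follow from Eqs.\,(\ref{quant}), (\ref{Fcl}) and (\ref{Fq}) for the reference coefficients (\ref{ref}).}
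\label{levels}
\begin{ruledtabular}
\begin{tabular}{crrrrrr}
$v$ & $|E_v|/h$ (GHz) & $w$ & $t=w^{1/3}$ & $F_{\rm cl}$ & $F_{\rm q}$ & $G$\\
\hline
10 & 9.35335(50) & 124.774 & 4.996985 & 3.20538 & 0.03827 & 3.24366\\
9 & 72.36(1) & 965.285 & 9.882918 & 6.30617 & 0.01773 & 3.18230\\
8 & 232.88(4) & 3106.627 & 14.591381 & 9.29253 & 0.01049 & 3.01984\\
7 & 517.13(3) & 6898.532 & 19.036433 & 12.13716 & 0.00677 & 2.71915\\
6 & 935.64(3) & 12481.470 & 23.196471 & 14.84406 & 0.00448 & 2.28217\\
5 & 1490.63(3) & 19885.056 & 27.092075 & 17.43594 & 0.00291 & 1.73088\\
\end{tabular}
\end{ruledtabular}
\end{table*}

\subsection{Long-range interaction}

We use atomic units and write the tail as $V=-\sum_n C_n/R^n$. Our reference values are \cite{derevianko01,porsev}
\begin{equation}
C_6=1467,\quad C_8=9.88\times10^4,\quad C_{10}=9.16\times10^6 .
\label{ref}
\end{equation}
The published uncertainties are 2 for $C_6$ and 1.1\% for $C_8$. We allow 5\% for $C_{10}$.

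The calculation behind $C_6$ gives 1389(2) for Li$_2$, whereas the nearly exact three-electron value is 1393.39 \cite{yan}. Scaling the LiNa coefficient by the square root of this ratio raises it by 2.3. For the final result we therefore adopt $C_6=1469(3)$ and treat the shift as a linear correction.

With the reduced mass $\mu=8690.964$, the length and energy scales are
\begin{align*}
\beta&=(2\mu C_6)^{1/4}=71.06112\,a_0,\\
E_\beta&=1/(2\mu\beta^2)=h\times74.96232\,{\rm MHz}.
\end{align*}
We set $x=R/\beta$, $w=-E/E_\beta$, $t=w^{1/3}$ and $\gamma_n=C_n/(C_6\beta^{n-6})$. This gives $\gamma_8=0.01333714$ and $\gamma_{10}=2.44871\times10^{-4}$.

\section{Modeling the near-threshold levels}\label{model}

The radial equation is $u''+Qu=0$ with $Q=U-w$ and $U=-V/E_\beta$. At long range we first keep
\begin{equation}
U=x^{-6}\left(1+\gamma_8x^{-2}+\gamma_{10}x^{-4}\right).
\label{tail}
\end{equation}
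In the classically allowed region every real solution has the form $u\propto p^{-1/2}\cos\phi$ with $\phi'=-p$. Here $p=Q^{1/2}+p_2+p_4+\dots$ is the WKB series \cite{dunham}, with
\begin{align}
p_2&=-\tfrac1{32}Q'^2Q^{-5/2}+\tfrac14\big(Q^{-1/2}\big)'',\label{p2}\\
p_4&=-\tfrac1{2048}\big(49Q'^4Q^{-11/2}-16Q'Q'''Q^{-7/2}\big).\label{p4}
\end{align}
A total derivative has been dropped from $p_4$. Integrals that end at a turning point are taken as finite parts.

To label the solutions, we expand $-p$ for the tail (\ref{tail}) in powers of $w$, $\gamma_8$ and $\gamma_{10}$. We integrate term by term without adding a constant, taking $\ln x$ as the integral of $1/x$. The result $S(x;w)$ is a power series in $w$, and each solution has
\begin{equation}
\phi=S(x;w)+c
\end{equation}
with a constant $c$ defined modulo $\pi$.

For the solution that is regular at the origin we write $c=-\pi/4-G(w)$. This solution is fixed at short range, so $G$ has no threshold singularity. The inner potential, including exchange, enters only through $G$. For the solution that decays at large distance we write $c=-\pi/4-F(w)$.

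The phase accumulated between the two turning points is $21\pi/2+G-F$, which fixes our choice of the multiple of $\pi$ in $G$. It equals $(v+\frac12)\pi$ for a bound state, so
\begin{equation}
G(w_v)=F(w_v)-(10-v)\pi .
\label{quant}
\end{equation}
Each measured level thus gives one value of $G$, while the scattering length depends on $G(0)$. Positive integer powers of $w$ can be moved between $F$ and $G$ without changing $G(0)$, and we omit them from $F$.

\subsection{Phase of the bound states}\label{bound}

The decaying solution has $\phi=\int_x^{x_+}p\,dx'-\pi/4$, where $x_+$ is the outer turning point. Hence $-F$ is the $x$-independent term of this integral. Lagrange inversion of Eq.\,(\ref{tail}) gives
\begin{gather}
x_+(U)=\sum_{k\ge0}b_k\,U^{(2k-1)/6},\qquad b_0=1,\quad b_1=\frac{\gamma_8}{6},\nonumber\\
b_2=\frac{\gamma_{10}}6-\frac{\gamma_8^2}{8},\qquad
b_3=\frac{187\gamma_8^3}{1296}-\frac{11\gamma_8\gamma_{10}}{36}.
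\label{bk}
\end{gather}
Numerically, $b_1=2.222857\times10^{-3}$, $b_2=1.85769\times10^{-5}$ and $b_3=-6.5559\times10^{-7}$. We will repeatedly use the analytically continued integral
\begin{equation}
\int_w^\infty\!\frac{U^s\,dU}{(U-w)^r}=w^{s-r+1}\,\frac{\Gamma(1-r)\Gamma(r-s-1)}{\Gamma(-s)} .
\label{master}
\end{equation}

The classical term can be written as
\[
\int_x^{x_+}\!Q^{1/2}dx'=\frac12\int_w^{U(x)}\frac{x_+(U)-x}{\sqrt{U-w}}\,dU .
\]
The upper limit produces only a power series in $w$, and no constant at $w=0$. The nonanalytic part follows from Eq.\,(\ref{master}) with $r=1/2$. For $s=1/2$ the pole of the Gamma function turns into $-\frac12w\ln w$. We obtain
\begin{align}
F_{\rm cl}={}&0.6467774\,t-0.525819\,b_1t^2\nonumber\\
&+\tfrac14b_2\,w\ln w+0.404236\,b_3t^4 .
\label{Fcl}
\end{align}

The first term of $p_2$ contributes $-\frac1{32}\int|U'|(U-w)^{-5/2}dU$, where Eq.\,(\ref{bk}) gives
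\[
|U'|=6U^{7/6}\big[1+b_1U^{1/3}+(b_1^2+3b_2)U^{2/3}+\dots\big].
\]
The first and third terms in the bracket are evaluated with Eq.\,(\ref{master}). They yield $-0.204485/t$ and $0.494066(b_1^2+3b_2)t$.

At order $\gamma_8$ there are three further contributions, which do not vanish as $w\to0$:
\begin{enumerate}
\item The second term in the bracket gives $-\frac{\gamma_8}{32}\big[\ln(U(x)/w)+2\ln2-\frac83\big]$.
\item The upper limit of the first term gives $\frac9{16}U^{-1/3}=\frac9{16}x^2-\frac3{16}\gamma_8+\dots$
\item The total derivative in Eq.\,(\ref{p2}) gives $-\frac14(Q^{-1/2})'=-\frac34x^2+\frac18\gamma_8+\dots$
\end{enumerate}
We define
\begin{equation}
\eta=3\gamma_8/32=1.25036\times10^{-3}.
\end{equation}
The $x$-dependent parts $-\frac3{16}x^2+2\eta\ln x$ belong to $S$. The remaining constant is $\eta(\ln t+\frac29-\frac23\ln2)$.

For $p_4$ it suffices to take $U=x^{-6}$. Equations (\ref{p4}) and (\ref{master}) then give
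\[
-\frac{49\cdot216\cdot(-\frac29)-16\cdot336\cdot(-\frac25)}{2048\,w}=\frac{63}{640\,w}.
\]
Collecting the terms, we have $F=F_{\rm cl}+F_{\rm q}$ with
\begin{align}
F_{\rm q}={}&\frac{0.204485}{t}-\frac{63}{640\,t^3}-\eta\left(\ln t+\tfrac29-\tfrac23\ln2\right)\nonumber\\
&-0.494066\,(b_1^2+3b_2)\,t .
\label{Fq}
\end{align}
The first omitted terms are of order $t^{-5}$, $\gamma_8t^{-2}$, $b_3t^2$ and $b_4t^5$. With numerical prefactors like those of the retained terms, each changes $G(0)$ by a few times $10^{-5}$. We allow 0.1\,mrad for them.

\subsection{Phase at threshold}\label{thr}

The WKB series fails at large distance when $w=0$. In this case the $C_8$ term can be mapped onto a Coulomb problem. With $z=1/(2x^2)$ and $y=x^{-3/2}u$, the radial equation becomes
\[
\frac{d^2y}{dz^2}+\Big[g+\frac{3}{16z^2}\Big]y=0,\qquad g=1+2\gamma_8z+4\gamma_{10}z^2 .
\]
Next we substitute $\zeta=\int_0^z\!\sqrt g\,dz=z+\gamma_8z^2/2+\dots$ and $\chi=g^{1/4}y$. Since $1/(gz^2)=\zeta^{-2}-\gamma_8\zeta^{-1}+\dots$, we find
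\begin{equation}
\frac{d^2\chi}{d\zeta^2}+\Big[1-\frac{2\eta}{\zeta}+\frac{3}{16\zeta^2}\Big]\chi=0 .
\label{coulomb}
\end{equation}
The leading omitted term in the bracket is the constant $\frac{109}{64}\gamma_8^2-\frac52\gamma_{10}=-3\times10^{-4}$. It only rescales $\zeta$ and changes $a_t$ by less than $0.01a_0$.

Equation (\ref{coulomb}) is solved by the regular Coulomb functions with $L=-1/4$ and $L=-3/4$ \cite{dlmf}. At large $\zeta$ they have unit amplitude and, to first order in $\eta$, the phase
\[
\phi=\zeta-\eta\ln2\zeta-\frac{(L+1)\pi}{2}+\eta\,\psi(L+1)-\frac{3}{32\zeta}+\dots,
\]
where $\psi$ is the digamma function. Now $-\eta\ln2\zeta=2\eta\ln x$ and $-3/(32\zeta)=-\frac3{16}x^2+\eta/2$ to this order. The $x$-dependent terms reproduce those found in Sec.\,\ref{bound}, as they must. The phase constants are
\begin{align*}
c_{-1/4}&=-3\pi/8+\eta\big[\psi(\tfrac34)+\tfrac12\big],\\
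c_{-3/4}&=c_{-1/4}+\Delta,\qquad \Delta=\pi/4-\pi\eta ,
\end{align*}
where we used $\psi(\frac34)-\psi(\frac14)=\pi$.

At small $\zeta$ the Coulomb functions behave as
\[
\frac{\sqrt\pi\,e^{-\pi\eta/2}}{\Gamma(L+3/2)}\Big(\frac\zeta2\Big)^{L+1}\big[1+O(\eta^2)\big].
\]
Up to a common factor, the two solutions therefore tend to $u=\sqrt2\,\bar a$ and $u=R$ at large distance, where
\[
\bar a=\frac{\Gamma(3/4)}{2\sqrt2\,\Gamma(5/4)}\,\beta=33.9664\,a_0 .
\]

Let $\theta=c-c_{-1/4}$ modulo $\pi$ for the physical solution. We can decompose this solution as
\begin{align*}
\sin\Delta\cos(S+c)={}&\sin(\Delta-\theta)\cos(S+c_{-1/4})\\
&+\sin\theta\cos(S+c_{-3/4}).
\end{align*}
Comparing with $u\propto R-a$ gives
\begin{gather}
a=\sqrt2\,\bar a\,\big(\cos\Delta-\sin\Delta\cot\theta\big),\label{a}\\
\theta=9\pi/8-G(0)+0.585861\,\eta .\label{theta}
\end{gather}

For $\eta=0$ this is the formula of Ref.\,\cite{gribakin}. As a check, consider a pure $R^{-6}$ tail with $a=\infty$, so that $G=9\pi/8$. Equations (\ref{quant}), (\ref{Fcl}) and (\ref{Fq}) then place the next two levels at $w/4=39.5$ and $272.5$. These agree with the values known from the exact solution \cite{gao,chin}.

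\subsection{Higher dispersion terms and retardation}\label{small}

An additional term $\gamma_nx^{-n}$ in $U$ changes the classical phase by $\frac12\gamma_n\int x^{-n}(x^{-6}-w)^{-1/2}dx$. Its nonanalytic part gives
\begin{equation}
\delta F=-\frac{\gamma_n}{12}\,B\Big(\frac{4-n}6,\frac12\Big)\,w^{(n-4)/6},
\label{higher}
\end{equation}
where $B$ is the Beta function. This vanishes for $n=13$ and is replaced by $\frac1{32}\gamma_{16}w^2\ln w$ for $n=16$.

Table~\ref{cn} lists the coefficients of Mitroy and Bromley \cite{mitroy} and their effect on the two quantities used below. The dispersion series is asymptotic. We apply the sum of the listed terms as a correction and take the largest single term as its uncertainty.

\begin{table}
\caption{Higher dispersion coefficients \cite{mitroy} and their contributions, from Eq.\,(\ref{higher}), to the residual (\ref{rho}) and to the threshold phase (\ref{G0}).}
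\label{cn}
\begin{ruledtabular}
\begin{tabular}{crrr}
$n$ & $C_n$ (a.u.) & $\delta\rho$ (mrad) & $\delta G(0)$ (mrad)\\
\hline
11 & $-4.963\times10^{7}$ & $-1.36$ & $0.38$\\
12 & $1.221\times10^{9}$ & $0.88$ & $-0.20$\\
13 & $-1.448\times10^{10}$ & 0 & 0\\
14 & $2.512\times10^{11}$ & $-0.43$ & $0.07$\\
15 & $-3.937\times10^{12}$ & $0.60$ & $-0.08$\\
16 & $6.819\times10^{13}$ & $-0.64$ & $0.08$\\
\hline
sum & & $-0.95$ & $0.25$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Retardation adds $\alpha^2W_4/R^4$ to the potential \cite{meath}. Here $\alpha$ is the fine-structure constant, and
\[
W_4=\frac1\pi\int_0^\infty\omega^2\,\alpha_{\rm Li}(i\omega)\,\alpha_{\rm Na}(i\omega)\,d\omega
\]
involves the dynamic polarizabilities. The two principal transitions alone give $W_4=C_6\omega_{\rm Li}\omega_{\rm Na}/3=2.6$. Summing the tabulated polarizabilities \cite{derevianko10} up to $\omega=3$ gives 3.4. Above this frequency the expansion in $\alpha\omega R$ fails for $R\approx50a_0$. We use $W_4=3.5(1.0)$.

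In the variable $z$ this term is the Coulomb potential $-2\eta_r/z$, with
\[
\eta_r=\frac{\mu\alpha^2W_4}{2\beta^2}=1.60(46)\times10^{-4}.
\]
For bound states it adds $-\eta_r\int dz\,z^{-1}[1-(t/2z)^3]^{-1/2}$ to the phase, so that
\begin{equation}
\delta F=-\eta_r\big(\ln t-\tfrac23\ln2\big).
\label{ret}
\end{equation}
At threshold it adds $\eta_r$ to $\eta$ in Eq.\,(\ref{coulomb}). This shifts $c_{-1/4}$ by $\eta_r\psi(\frac34)$ and $\Delta$ by $-\pi\eta_r$.

\subsection{Test of the van der Waals coefficient}\label{test}

The phases $G$ in Table~\ref{levels} are almost linear in $w$. Their first divided differences, in units of $-10^{-5}$, are 7.30, 7.59, 7.93, 7.83 and 7.45. A wrong $C_6$ would leave a term proportional to $w^{1/3}$ in $G$, and no regular function can imitate this near threshold.

We can therefore test $C_6$ and the method together by predicting the last level from the four below it. The residual of the cubic extrapolation from $v=9,8,7,6$ to $w_{10}$ is
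\begin{align}
\rho={}&G_{10}-1.705812\,G_9+0.924204\,G_8\nonumber\\
&-0.246558\,G_7+0.028166\,G_6 .
\label{rho}
\end{align}
Table~\ref{levels} gives $\rho=0.04$\,mrad. The higher dispersion terms add $-0.95$\,mrad and retardation adds 0.07\,mrad.

The dependence on the coefficients follows from $w\propto C_6^{1/2}$, $\gamma_8\propto C_8C_6^{-3/2}$ and $\gamma_{10}\propto C_{10}C_6^{-2}$. The weights in Eq.\,(\ref{rho}) do not depend on them. The derivatives of $\rho$ with respect to $\ln C_6$, $\ln C_8$ and $\ln C_{10}$ are $-0.289$, $0.015$ and $0.006$.

The uncertainty of $\rho$ has four parts:
\begin{enumerate}
\item The measured energies contribute 0.7\,mrad.
\item The higher dispersion terms contribute 1.4\,mrad.
\item $C_8$ and $C_{10}$ contribute 0.3\,mrad.
\item The quartic part of the true $G$, which includes the effect of exchange, contributes 0.5\,mrad.
\end{enumerate}
We estimate the last item from the fourth divided difference for $v=9,\dots,5$, which is about twenty times less sensitive to $C_6$. It equals $-2.6\times10^{-18}$ and is multiplied by $\prod_{v=6}^9(w_v-w_{10})=2.1\times10^{14}$. Altogether,
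\begin{equation}
\rho=\big[-0.8(1.7)-289\ln(C_6/1467)\big]\,{\rm mrad}.
\end{equation}

For the last level, 1\,mrad corresponds to 8.9\,MHz. With the theoretical $C_6$ its binding energy is thus predicted to within 7(15)\,MHz. With $C_6=1435$, the value of Ref.\,\cite{schuster}, the prediction misses by 49(15)\,MHz. Setting $\rho=0$ gives
\begin{equation}
C_6=1463(9)\ {\rm a.u.}
\label{C6}
\end{equation}
The vibrational levels support atomic theory and disfavor the reduced values of Refs.\,\cite{schuster,rvachov18}.

In Ref.\,\cite{schuster}, $C_6$ was lowered to reproduce the splitting between the $s$- and $d$-wave levels. This splitting is proportional to the mean of $R^{-2}$. For an $R^{-6}$ potential with outer turning point $R_t$, it scales as $R_t^{-2}\propto C_6^{-1/3}$ at fixed binding energy. Distances below $R\ll R_t$ contribute a fraction $0.71(R/R_t)^2$ of it.

With $R_t=32a_0$, a change of 2.2\% in $C_6$ is equivalent to a change of only 4\% in the contribution from $R<16a_0$. The triplet potential in that region had not been measured at the time, which offers a plausible explanation of the low fitted $C_6$. Because the $d$-wave level brings in a short-range constant of its own, we do not use it.

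\subsection{Triplet scattering length}\label{result}

Polynomial extrapolation to $w=0$ through the highest two, three, four and five levels gives
\[
G(0)=3.25276,\quad 3.25265,\quad 3.25263,\quad 3.25263 .
\]
The sequence settles rapidly, so the unknown inner potential has little influence. We use the three-level formula
\begin{equation}
G(0)=1.196506\,G_{10}-0.215369\,G_9+0.018863\,G_8 .
\label{G0}
\end{equation}
The outer turning points of these levels all lie beyond $19a_0$. As the extrapolation error we take the full difference from the two-level result, 0.12\,mrad.

Equations (\ref{a}) and (\ref{theta}) now give $\theta=0.28238$, $\cot\theta=3.44672$ and
\[
a_t=33.9664\,(1.00392-0.99606\cot\theta)\,a_0=-82.51\,a_0 .
\]
At this point $\partial a_t/\partial\theta=436a_0$.

The derivatives of $G(0)$ with respect to $\ln C_6$, $\ln C_8$ and $\ln C_{10}$ are $0.458$, $-0.0137$ and $-0.0025$. Including the changes of $\bar a$ and $\eta$, the corresponding derivatives of $a_t$ are $-221a_0$, $6.9a_0$ and $1.1a_0$.

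For retardation we insert Eq.\,(\ref{ret}) into Eq.\,(\ref{G0}), where the weighted sum of $\ln t$ is 1.482. This gives
\[
\delta\theta=\eta_r\big[1.482-\tfrac23\ln2-\psi(\tfrac34)\big]=2.106\,\eta_r .
\]
Together with the change of $\Delta$, it shifts $a_t$ by $0.22a_0$.

\begin{table}
\caption{Contributions to the triplet scattering length and their uncertainties, in units of $a_0$. Uncertainties are added in quadrature.}
\label{budget}
\begin{ruledtabular}
\begin{tabular}{lrr}
 & value & uncertainty\\
\hline
Reference coefficients (\ref{ref}) & $-82.51$ & \\
$C_6=1469(3)$ & $-0.30$ & 0.45\\
$C_{11}$ to $C_{16}$ & $-0.11$ & 0.17\\
Retardation & $0.22$ & 0.06\\
$C_8$ & & 0.08\\
$C_{10}$ & & 0.05\\
Binding energies & & 0.04\\
Extrapolation of $G$ & & 0.05\\
Truncation of $F$ & & 0.04\\
\hline
Total & $-82.70$ & 0.50\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{budget} collects all contributions. For a general $C_6$ near the reference value we find
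\begin{equation}
a_t=\big[-82.40(22)-0.151\,(C_6-1467)\big]a_0 ,
\label{general}
\end{equation}
and with $C_6=1469(3)$,
\begin{equation}
a_t=-82.7(5)\,a_0 .
\label{final}
\end{equation}

If the calculated $C_6$ is discarded in favor of Eq.\,(\ref{C6}), the result is $-81.8(1.3)a_0$. This is still about four times more precise than the previous value. Conversely, inserting $C_6=1435$ into Eq.\,(\ref{general}) gives about $-78a_0$, close to the coupled-channel result of Ref.\,\cite{schuster}. Most of the shift from that result is therefore due to $C_6$. Equation (\ref{final}) is also compatible with the direct measurement $|a_t|=69(13)a_0$ \cite{schuster}.

\subsection{Singlet scattering length}\label{singlet}

We have no comparable series of near-threshold singlet levels, so here we can only give an estimate. It carries the solution of Ref.\,\cite{schuster} over to the revised $C_6$. We hold fixed the measured singlet $d$-wave level and the slope of $G$, which is set by the spectroscopic singlet potential \cite{steinke}.

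For $C_6=1435$, the value $a_s=-73a_0$ corresponds to $\theta=0.3049$. Raising $C_6$ to 1469 changes $\ln C_6$ by 0.0234. At fixed binding energy $\partial F/\partial\ln C_6=0.569$, so $F$ rises by 13.3\,mrad. At the same time the rotational splitting of 3427\,MHz shrinks by about 27\,MHz, according to the scaling in Sec.\,\ref{test}. This lowers $F$ by 3.0\,mrad.

We obtain $\theta=0.2945$ and, including retardation,
\begin{equation}
a_s\approx-77(2)\,a_0 .
\end{equation}
The error allows for the whole rotational correction, the uncertainty of $C_6$ and the rounding of the published value. It assumes that the inner singlet potential is correct. The resulting difference $a_s-a_t\approx5a_0$ agrees with $|a_s-a_t|=5.9^{+1.5}_{-2.1}a_0$ from spin-exchange loss \cite{schuster}, which we have not used as input.

\section{$^7$Li+Na}\label{li7}

The measured levels also fix the total triplet phase at threshold, $\Phi=21\pi/2+G(0)=36.240$. It can be scaled to another isotopologue without knowing the well depth. For $^7$Li+Na, the square root of the ratio of reduced masses is $\sigma=1.061832$.

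The classical part of $\Phi$ is multiplied by $\sigma$, while its second-order WKB part $\Phi_2$ is divided by $\sigma$. Hence $\Phi'=38.481-0.12\,\Phi_2$. This corresponds to twelve bound levels and $G'(0)=\Phi'-23\pi/2$. With $\bar a'=35.01a_0$, Eqs.\,(\ref{a}) and (\ref{theta}) give $\theta'=1.182+0.12\,\Phi_2$ and
\begin{equation}
a_t(^7{\rm Li+Na})\approx20.9(3)\,a_0 .
\end{equation}
The error rests on two assumptions: that $|\Phi_2|\lesssim1/\Phi$, and that corrections to the Born-Oppenheimer approximation shift the phase by at most 5\,mrad. The result supports the prediction of about $21a_0$ in Ref.\,\cite{schuster}.

\section{Conclusion and Outlook}\label{concl}

We have determined $a_t=-82.7(5)a_0$ for $^6$Li+Na from three measured binding energies and the long-range interaction. The uncertainty is ten times smaller than that of Ref.\,\cite{schuster}, and the elastic cross section in the spin-stretched state is 18\% larger. The deeper levels test the method and give $C_6=1463(9)$\,a.u. This removes the apparent conflict between the vibrational spectrum and atomic theory.

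The remaining error is dominated by $C_6$, and Eq.\,(\ref{general}) can be updated when a better value becomes available. We have not constructed a global potential or refitted the Feshbach resonances. Such a fit, with $C_6$ held near 1469 and a flexible inner triplet wall, would check our explanation of the rotational splitting. Measuring the last three rotationless singlet levels would allow $a_s$ to be determined from the same formulas with similar precision.

\begin{thebibliography}{99}
\bibitem{chin} C. Chin, R. Grimm, P. Julienne, and E. Tiesinga, Rev. Mod. Phys. \textbf{82}, 1225 (2010).
\bibitem{scelle} R. Scelle, T. Rentrop, A. Trautmann, T. Schuster, and M. K. Oberthaler, Phys. Rev. Lett. \textbf{111}, 070401 (2013).
\bibitem{rentrop} T. Rentrop \etal, Phys. Rev. X \textbf{6}, 041041 (2016).
\bibitem{rvachov17} T. M. Rvachov \etal, Phys. Rev. Lett. \textbf{119}, 143001 (2017).
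\bibitem{schuster} T. Schuster \etal, Phys. Rev. A \textbf{85}, 042721 (2012); arXiv:1202.1199.
\bibitem{steinke} M. Steinke, H. Kn\"ockel, and E. Tiemann, Phys. Rev. A \textbf{85}, 042720 (2012).
\bibitem{derevianko01} A. Derevianko, J. F. Babb, and A. Dalgarno, Phys. Rev. A \textbf{63}, 052704 (2001).
\bibitem{rvachov18} T. M. Rvachov \etal, Phys. Chem. Chem. Phys. \textbf{20}, 4739 (2018); arXiv:1712.06776.
\bibitem{gronowski} M. Gronowski, A. M. Koza, and M. Tomza, Phys. Rev. A \textbf{102}, 020801(R) (2020); arXiv:2003.12051.
\bibitem{leroy} R. J. LeRoy and R. B. Bernstein, J. Chem. Phys. \textbf{52}, 3869 (1970).
\bibitem{gribakin} G. F. Gribakin and V. V. Flambaum, Phys. Rev. A \textbf{48}, 546 (1993).
\bibitem{verhaar} B. J. Verhaar, E. G. M. van Kempen, and S. J. J. M. F. Kokkelmans, Phys. Rev. A \textbf{79}, 032711 (2009).
\bibitem{gao} B. Gao, Phys. Rev. A \textbf{58}, 1728 (1998); \textbf{62}, 050702(R) (2000).
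\bibitem{comparat} D. Comparat, J. Chem. Phys. \textbf{120}, 1318 (2004); arXiv:quant-ph/0305157.
\bibitem{raab} P. Raab and H. Friedrich, Phys. Rev. A \textbf{78}, 022707 (2008).
\bibitem{kaiser} A. Kaiser, T.-O. M\"uller, and H. Friedrich, J. Chem. Phys. \textbf{135}, 214302 (2011).
\bibitem{porsev} S. G. Porsev and A. Derevianko, J. Chem. Phys. \textbf{119}, 844 (2003).
\bibitem{yan} Z.-C. Yan, J. F. Babb, A. Dalgarno, and G. W. F. Drake, Phys. Rev. A \textbf{54}, 2824 (1996).
\bibitem{dunham} J. L. Dunham, Phys. Rev. \textbf{41}, 713 (1932).
\bibitem{dlmf} \textit{NIST Digital Library of Mathematical Functions}, Chap.~33.
\bibitem{mitroy} J. Mitroy and M. W. J. Bromley, Phys. Rev. A \textbf{71}, 042701 (2005); arXiv:physics/0411174.
\bibitem{meath} W. J. Meath and J. O. Hirschfelder, J. Chem. Phys. \textbf{44}, 3210 (1966).
\bibitem{derevianko10} A. Derevianko, S. G. Porsev, and J. F. Babb, At. Data Nucl. Data Tables \textbf{96}, 323 (2010); arXiv:0902.3929.
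\end{thebibliography}

\end{document}
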